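\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\ds}{\displaystyle}

\title[Maximality of the spherical shell]{A short proof that the spherical shell maximizes the first Steklov--Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paoli, Piscitelli and Sannipoli showed that, for a given spherical obstacle and a given volume, the spherical shell maximizes the first Steklov--Dirichlet eigenvalue among nearly spherical sets. We derive their theorem and its stability estimate from one test function and the classical isoperimetric inequality. The proof involves no perturbation argument. It applies to every bounded Lipschitz domain containing the obstacle and gives an explicit stability constant.
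\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge2$ and let $B_r\subset\R^n$ be the open ball with center $0$ and radius $r>0$. Given a bounded Lipschitz domain $\Omega_0$ containing $\overline{B_r}$, put $\Omega:=\Omega_0\setminus\overline{B_r}$. The Steklov--Dirichlet problem
\[
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
u=0&\text{on }\partial B_r,\\
\partial_\nu u=\sigma(\Omega)u&\text{on }\partial\Omega_0,
\end{cases}
\]
in which $\nu$ denotes the outward normal, has first eigenvalue
\begin{equation}\label{ray}
\sigma_1(\Omega)=\inf_{u\in H^1_{\partial B_r}(\Omega)\setminus\{0\}}
\frac{\ds\int_\Omega|\nabla u|^2\,dx}{\ds\int_{\partial\Omega_0}u^2\,d\Hn}.
\end{equation}
Here the subscript $\partial B_r$ records the Dirichlet condition. Paoli, Piscitelli and Sannipoli \cite{PPS} raised the following question:
\begin{center}
{\it Once $r$ and $|\Omega|$ are given, for which $\Omega_0$ is $\sigma_1(\Omega)$ largest?}
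\end{center}
Their main theorem says that the concentric ball is the unique maximizer among its own small $W^{1,\infty}$ perturbations. We give a short proof of this theorem, in which closeness to a ball turns out to be unnecessary.

\medskip
{\bf Main Theorem.} {\it Let $\Omega=\Omega_0\setminus\overline{B_r}$ be as above, and choose $R>r$ so that the shell $A_{r,R}:=B_R\setminus\overline{B_r}$ has measure $|\Omega|$. Then
\begin{equation}\label{main}
\sigma_1(\Omega)\le\sigma_1(A_{r,R}),
\end{equation}
with equality if and only if $\Omega=A_{r,R}$.}
\medskip

The quantitative result of \cite{PPS} comes from the same computation. If $\partial\Omega_0$ is the radial graph of $R(1+v)$, Theorem \ref{stab} gives
\begin{equation}\label{quant}
\sigma_1(A_{r,R})\ge\sigma_1(\Omega)\left(1+K\int_{\Sph}v^2\,d\Hn\right),
\qquad K=\frac{R^2\,\sigma_1(A_{r,R})^2}{n^2(n+1)\,\omega_n},
\end{equation}
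where $\omega_n=|B_1|$. As in \cite[Section 3]{PPS}, the constant depends only on $n$, $r$ and $|\Omega|$, but $v$ need not be small.

Without the obstacle, the corresponding bounds for the first nonzero Steklov eigenvalue are those of Weinstock \cite{W} and Brock \cite{B}. With the obstacle, \eqref{main} was proved for eccentric balls $\Omega_0$ by Verma and Santhanam \cite{VS}, Seo \cite{Se} and Ftouhi \cite{Ft}. The proof in \cite{PPS}, which builds on \cite{Fu,FNT}, inserts the radial harmonic function in \eqref{ray} and expands the quotient to second order in $v$. It then needs remainder estimates, a Poincar\'e inequality obtained from spherical harmonics, and sign computations carried out separately for $n=2$ and $n\ge3$.

The shortest earlier argument that we know for non-spherical $\Omega_0$ is due to Gavitone, Paoli, Piscitelli and Sannipoli \cite{GPPS}. They use the same test function, and estimate the numerator by rearrangement and the denominator by Jensen's inequality. They obtain \eqref{main} for convex $\Omega_0\subset B_{c_nr}$, where $c_n$ is an explicit constant and $c_2=e^{\sqrt2}$. The function to which Jensen's inequality is applied is not convex beyond that radius, so the argument does not recover the theorem of \cite{PPS} when $R\ge c_nr$. Sannipoli \cite{Sa} treats sufficiently small obstacles and reviews these partial results. We have not found \eqref{main} for general domains in the literature.

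We keep from \cite{PPS} the use of a radial test function and of the associated \emph{weighted volume} $V$ and \emph{weighted perimeter} $P$, and make two changes. First, the eigenfunction of the shell is continued beyond $|x|=R$ as an affine function of $|x|$. Second, we estimate the single quantity $\sigma_1(A_{r,R})P-V$. The isoperimetric inequality for the sets $\Omega_0\cup B_t$ bounds it from below by a volume integral, whose sign is seen by completing a square.

These steps have classical antecedents. Continuing a radial profile outside the ball, and then comparing integrals over sets of equal measure, is Weinberger's device \cite{Wb}. Lemma \ref{iso} is obtained in the same way as Maz'ya's Sobolev inequality with a boundary term \cite{Mz}, with unions in place of intersections. Isoperimetry on level sets is also combined with the completion of a square in the Bossel--Daners method for the Robin problem \cite{Bo,D}.

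Section \ref{prel} fixes the notation and introduces the test function. Section \ref{mainsec} contains the proofs of \eqref{main} and \eqref{quant}.

\section{The Eigenvalue Problem}\label{prel}
From now on $\Omega$, $\Omega_0$, $r$ and $R$ are as in the Main Theorem, and $A:=A_{r,R}$. Thus
\begin{equation}\label{vol}
|\Omega_0|=|B_R|,\qquad|\Omega\setminus A|=|A\setminus\Omega|.
\end{equation}
The space $H^1_{\partial B_r}(\Omega)$ is the $H^1(\Omega)$-closure of the smooth functions on $\R^n$ that vanish near $\partial B_r$. By truncation and mollification, it contains every Lipschitz function on $\overline\Omega$ that vanishes on $\partial B_r$.

Beyond basic analysis, we use only the classical isoperimetric inequality: for every bounded open set $U\subset\R^n$ and every $\rho>0$,
\begin{equation}\label{classical}
|U|\ge|B_\rho|\quad\Longrightarrow\quad\Hn(\partial U)\ge n\omega_n\rho^{n-1}.
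\end{equation}
See \cite[Theorem 14.1]{M}, together with \cite[Proposition 3.62]{AFP} for the fact that the perimeter of $U$ is at most $\Hn(\partial U)$.

\subsection{The test function}
For $t\ge r$ let
\[
w(t):=\frac{\int_r^t\min\{s,R\}^{1-n}\,ds}{\int_r^Rs^{1-n}\,ds},
\qquad\sigma:=w'(R)>0.
\]
This function is $C^1$, increasing and concave, with $w(r)=0$ and $w(R)=1$. It is affine on $[R,\infty)$, so
\begin{equation}\label{tangent}
w(t)\le1+\sigma(t-R),\qquad\text{with equality for }t\ge R.
\end{equation}
We regard functions of $t$ as radial functions on $\R^n\setminus B_r$ by setting $t=|x|$. Then $|\nabla w|=w'$, and $w$ is admissible in \eqref{ray}.

\subsection{The eigenvalue of the shell}
The known identity $\sigma_1(A)=\sigma$ (see \cite{VS}) can be checked directly. The function $w$ is positive and harmonic in $A$. Hence, for smooth $u$ vanishing near $\partial B_r$,
\[
\sigma\int_{\partial B_R}u^2\,d\Hn
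=\int_A\operatorname{div}\Big(\frac{u^2}{w}\nabla w\Big)dx
=\int_A\Big(|\nabla u|^2-\Big|\nabla u-\frac uw\nabla w\Big|^2\Big)dx.
\]
By density, $\sigma_1(A)\ge\sigma$. The value $\sigma$ is attained at $w$, since Green's formula gives
\begin{equation}\label{shell}
\int_A|\nabla w|^2\,dx=\sigma\int_{\partial B_R}w^2\,d\Hn=\sigma\,n\omega_nR^{n-1}.
\end{equation}

\section{Main result}\label{mainsec}
The following notion, taken from \cite{PPS}, is needed only for \eqref{quant}.

\begin{defn}
The set $\Omega_0$ is nearly spherical, parametrized by $v\in W^{1,\infty}(\Sph)$, if $\|v\|_{W^{1,\infty}}\le1$ and
$\partial\Omega_0=\{R(1+v(\xi))\xi:\xi\in\Sph\}$.
\end{defn}

For general $\Omega_0$, consider the weighted volume, the weighted perimeter and the deviation from the shell:
\[
V(\Omega):=\int_\Omega(w')^2\,dx,\qquad
P(\Omega):=\int_{\partial\Omega_0}w^2\,d\Hn,\qquad
D(\Omega):=\int_{\Omega\triangle A}\big||x|-R\big|\,dx.
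\]
By \eqref{ray} and \eqref{shell},
\begin{equation}\label{test}
\sigma_1(\Omega)\le\frac{V(\Omega)}{P(\Omega)},\qquad V(A)=\sigma P(A).
\end{equation}

\begin{lem}\label{iso}
We have
\[
P(\Omega)-\int_\Omega2ww'\,dx\ \ge\ P(A)-\int_A2ww'\,dx.
\]
\end{lem}

\begin{proof}
Let $t>r$. The open set $\Omega_0\cup B_t$ has measure at least $|B_{\max\{R,t\}}|$, and its boundary is contained in $(\partial\Omega_0\setminus\overline{B_t})\cup(\partial B_t\setminus\Omega_0)$. Applying \eqref{classical} and subtracting $\Hn(\partial B_t)$ from both sides, we get
\[
\Hn(\partial\Omega_0\setminus\overline{B_t})-\Hn(\Omega_0\cap\partial B_t)
\ \ge\ n\omega_n\big(R^{n-1}-t^{n-1}\big)_+,
\]
and this is an equality when $\Omega_0=B_R$. Multiply by $(w^2)'(t)\ge0$ and integrate over $(r,\infty)$. The first term on the left gives $P(\Omega)$, by Fubini's theorem and $w(r)=0$. The second gives $\int_\Omega2ww'\,dx$, by polar coordinates. The right-hand side gives the same difference with $A$ in place of $\Omega$.
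\end{proof}

\begin{prop}\label{key}
We have $\sigma P(\Omega)-V(\Omega)\ge\sigma^3D(\Omega)$.
\end{prop}

\begin{proof}
Put
\[
h:=2\sigma ww'-(w')^2=\sigma^2w^2-(w'-\sigma w)^2.
\]
Since $0\le w\le1$ on $[r,R]$ and $w'=\sigma$ on $[R,\infty)$, \eqref{tangent} yields
\begin{alignat*}{2}
h(t)&\le\sigma^2w(t)\le\sigma^2-\sigma^3(R-t)&\qquad&\text{for }r\le t\le R,\\
h(t)&=\sigma^2+2\sigma^3(t-R)&&\text{for }t\ge R.
\end{alignat*}
We now use Lemma \ref{iso} with $\sigma P(A)=V(A)$, then \eqref{vol}, and finally these two bounds:
\begin{align*}
\sigma P(\Omega)-V(\Omega)&\ge\int_\Omega h\,dx-\int_Ah\,dx\\
&=\int_{\Omega\setminus A}(h-\sigma^2)\,dx+\int_{A\setminus\Omega}(\sigma^2-h)\,dx
\ \ge\ \sigma^3D(\Omega).\qedhere
\end{align*}
\end{proof}

In view of \eqref{test}, this already proves \eqref{main}. Keeping the remainder gives stability.

\begin{thm}\label{stab}
For every $\Omega$ as in the Main Theorem,
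\begin{equation}\label{global}
\sigma_1(A)\ge\sigma_1(\Omega)\left(1+\frac{\sigma_1(A)^2}{n\omega_nR^{n-1}}\,D(\Omega)\right).
\end{equation}
In particular, \eqref{quant} holds whenever $\Omega_0$ is nearly spherical and parametrized by $v$.
\end{thm}

\begin{proof}
We have $w'=\sigma$ on $\Omega\setminus A$ and $w'\ge\sigma$ on $A\setminus\Omega$. So \eqref{vol} and \eqref{shell} give $V(\Omega)\le V(A)=\sigma n\omega_nR^{n-1}$. By Proposition \ref{key},
\[
\sigma\ge\frac{V(\Omega)}{P(\Omega)}\left(1+\frac{\sigma^3D(\Omega)}{V(\Omega)}\right)
\ge\sigma_1(\Omega)\left(1+\frac{\sigma^2D(\Omega)}{n\omega_nR^{n-1}}\right),
\]
which is \eqref{global}. If $\Omega_0$ is nearly spherical, we compute $D(\Omega)$ in polar coordinates, substituting $|x|=R(1+sv(\xi))$. Since $v\ge-1$ and $\int_0^1s(1-s)^{n-1}ds=\frac1{n(n+1)}$,
\[
D(\Omega)=R^{n+1}\int_{\Sph}v^2\int_0^1s(1+sv)^{n-1}\,ds\,d\Hn
\ge\frac{R^{n+1}}{n(n+1)}\int_{\Sph}v^2\,d\Hn.
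\]
Inserting this in \eqref{global} gives \eqref{quant}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Inequality \eqref{main} follows from \eqref{global}, and it is an equality for $\Omega=A$. Conversely, equality forces $D(\Omega)=0$, that is, $|\Omega_0\triangle B_R|=0$. The open sets $\Omega_0\setminus\overline{B_R}$ and $B_R\setminus\overline{\Omega_0}$ are then empty, so $\overline{\Omega_0}=\overline{B_R}$. A Lipschitz domain is the interior of its closure, and therefore $\Omega_0=B_R$.
\end{proof}

\end{document}
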